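\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}

\begin{document}

\title[Isomorphisms of nest subalgebras]{The Isomorphism Problem for Nest
Subalgebras of Graph \cstar algebras}
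\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic isomorphism between nest subalgebras of
simple unital \cstar algebras extends to a bounded isomorphism of the
\cstar algebras, provided the first nest has at least two non-trivial
members. We then classify the nest algebras which Hopenwasser, Peters
and Power attach to finite ordered graphs, when the graph \cstar algebra
is simple. Two of them are isomorphic as algebras iff they are
completely isometrically isomorphic iff the ordered graphs are connected
by a finite sequence of three elementary moves. A noncommutative
refinement of $K_0$ is a complete invariant for rigid ordered graphs,
but it does not characterize the Volterra subalgebra of $O_2$. No
algorithm decides whether two orders on the same graph yield isomorphic
nest algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

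Coordinates reduce the isometric classification of many triangular
operator algebras to the classification of their spectra. Two questions
survive this reduction: whether the spectrum depends only on the
algebraic structure, and how to tell when two spectra are isomorphic.
Hopenwasser, Peters and Power~\cite{HPP} carried out the reduction for
gauge invariant triangular subalgebras of graph \cstar algebras. They
also attached a nest algebra to each finite ordered graph, generalizing
the Volterra subalgebra of the Cuntz algebra~\cite{Pow}. They observed
that isomorphism is a more delicate matter for such algebras than for
tensor algebras, which remember their graphs~\cite{KK}. Here we answer
both questions for these nest algebras whenever the graph \cstar algebra
is simple. Conventions, which follow~\cite{HPP}, are collected in
section~\ref{s:prelim}.

Ringrose~\cite{Rin} proved that isomorphisms of nest algebras on Hilbert
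space are spatial. His argument uses rank one operators, which an
infinite dimensional simple unital \cstar algebra does not contain.
Nevertheless, in section~\ref{s:ext} we prove the corresponding theorem
for all simple unital \cstar algebras: an algebraic isomorphism of nest
subalgebras extends to the ambient algebras, and is therefore bounded.
Nuclearity, separability and Cartan subalgebras play no part. The proof
is Morita theory combined with a double centralizer argument.

For limit algebras, algebraic isomorphisms were studied by Donsig,
Hudson and Katsoulis~\cite{DHK}, who proved automatic continuity and
exploited order preserving normalizers. Donsig and Pitts~\cite{DP}
studied bounded isomorphisms of triangular subalgebras of
\cstar diagonals. The groupoids in those papers are principal, whereas
ours have isotropy on a dense set. In section~\ref{s:iso1} we use order
preserving normalizers, together with the extension theorem, to recover
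the ordered groupoid from the nest algebra as an abstract algebra.

Without the order, the groupoids of finite graphs are governed by flow
equivalence~\cite{MM,CEOR}. Flow equivalence is generated by the moves
of Parry and Sullivan~\cite{PS} and, for irreducible graphs, is decided
by the invariants of Franks~\cite{Fra}. Sections~\ref{s:moves}
and~\ref{s:iso2} contain the ordered counterpart of the Parry--Sullivan
theorem. We regard an ordered graph as a substitution, and show that
three moves on substitutions generate isomorphism of the nest algebras
(Theorem~\ref{t:main}). The moves resemble the Tietze transformations
used by Guba and Sapir~\cite{GS1,GS2} for diagram groups; the point here
is that they are complete. The proof adapts three ideas from symbolic
dynamics: state splitting~\cite{Wil}, the detection of positive
cohomology classes on periodic orbits~\cite{BH,MM}, and
synchronization~\cite{BCMNO}.

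The theorem of Franks has no such counterpart. In
section~\ref{s:semigroup} we introduce a pointed semigroup whose
universal abelian group is $K_0$. It is a complete invariant for rigid
ordered graphs, a class which includes all substitutions without
overlaps. On the other hand, a theorem of Brin~\cite{Bri} lets us
exhibit a nest subalgebra of $O_2$ which has the same semigroup and the
same Cartan pair as the Volterra subalgebra, but is not isomorphic to
it. In section~\ref{s:unsolv} we show that the general isomorphism
problem is algorithmically unsolvable, even for two orders on a single
graph.

We do not treat graphs with non-simple \cstar algebra, and we do not
know whether the problem remains unsolvable when the ambient algebra is
required to be $O_2$.

\section{Preliminaries}\label{s:prelim}

Let $G=(V,E,r,s)$ be a finite directed graph in which every vertex is
the range of an edge. A path $\alpha=\alpha_1\dots\alpha_n$ satisfies
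$r(\alpha_{i+1})=s(\alpha_i)$, and vertices count as paths of length
$0$. We write $P$ for the space of infinite paths, $\sS$ for the shift,
and $Z(\alpha)$ for the cylinder of paths beginning with $\alpha$. The
groupoid $\sG$ has a basis of compact open sets
\[
Z(\alpha,\beta)=\{(\alpha z,|\alpha|-|\beta|,\beta z)\},
\qquad s(\alpha)=s(\beta).
\]
The characteristic function of $Z(\alpha,\beta)$ is the partial isometry
$S_\alpha^{\vphantom*}S_\beta^*$, and these span a dense subalgebra of
$\sA=C^*(G)$. Elements of $\sA$ are continuous functions on $\sG$
vanishing at infinity, and the \cstar norm dominates the supremum norm.
See~\cite[Sections 4 and 6]{HPP}. Put $\sD=C(P)$.

An \emph{ordered graph} is such a graph with a total order on $E$ in
which each set $r^{-1}(v)$ is convex. Equivalently, $V$ and each
$r^{-1}(v)$ are totally ordered. Then $P$ is ordered lexicographically.
A \emph{cut} is a clopen initial segment of $P$, and an \emph{interval}
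is a non-empty clopen convex set. The nest $\sN$
of~\cite[Section~9]{HPP} consists of the characteristic functions of the
cuts, and
\[
\Alg\sN=\{a\in\sA\mid p^\perp ap=0\text{ for all }p\in\sN\}.
\]
Subscripts indicate the graph when necessary.

\emph{All ordered graphs below are assumed to have simple
\cstar algebra.} By~\cite[Proposition~5.1]{BPRS}, this means that $G$ is
cofinal and every loop has an entrance. Hence $\sD$ is a
masa~\cite[Theorem~5.2]{HPP} and $P$ has no isolated points. A point is
\emph{aperiodic} if it is not eventually periodic. Only countably many
points fail to be aperiodic, so the aperiodic points are dense.

A \emph{basic map} is a map $\beta z\mapsto\alpha z$. It is an order
isomorphism of $Z(\beta)$ onto $Z(\alpha)$. Let $\Gamma$ be the
pseudogroup of homeomorphisms between open subsets of $P$ which are
locally basic.

\begin{lemma}\label{l:germ}
If two basic maps are defined at $y$, then on some cylinder about $y$
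either they coincide or they agree at no more than one point, which is
eventually periodic.
\end{lemma}

\begin{proof}
On a small cylinder the maps are $\beta z\mapsto\alpha z$ and
$\beta z\mapsto\alpha'z$. If $\alpha\ne\alpha'$ and $\alpha z=\alpha'z$,
then, say, $\alpha'=\alpha\gamma$ with $|\gamma|>0$. Thus
$z=\gamma\gamma\gamma\dots$.
\end{proof}

It follows that $\sG$ is the groupoid of germs of $\Gamma$.

\begin{definition}
An \emph{ordered equivalence} from $G$ to $H$ is an order preserving
homeomorphism $h\colon P_G\to P_H$ such that $h\Gamma_Gh^{-1}=\Gamma_H$.
\end{definition}

Thus an ordered equivalence is the same thing as an isomorphism
$\sG_G\to\sG_H$ which preserves the order of the unit space.

\begin{lemma}\label{l:entry}
Let $b\in\sA$, let $x\in P$, and let $y\in P$ be aperiodic. As intervals
$I$ and $J$ shrink to $x$ and $y$, the norm $\|\chi_Ib\chi_J\|$
decreases to $|b(x,k,y)|$ if there is a \textup{(}necessarily
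unique\textup{)} $k$ with $(x,k,y)\in\sG$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Both quantities are $1$-Lipschitz in $b$, so we may take $b$ to be a
finite linear combination of the $S_\alpha^{\vphantom*}S_\beta^*$. For
small $I$ and $J$, a term is annihilated unless its basic map sends $y$
to $x$. By Lemma~\ref{l:germ}, the remaining partial isometries all
compress to one and the same non-zero partial isometry.
\end{proof}

\section{The Extension Theorem}\label{s:ext}

In this section a \emph{nest} is any totally ordered set of projections,
containing $0$ and $1$, in a unital \cstar algebra, and $\Alg\sN$ is
defined as above. An \emph{algebraic isomorphism} is a linear
multiplicative bijection; no continuity is assumed. If $e$ is an
idempotent in a \cstar algebra, its range projection $q$ belongs to the
algebra and satisfies $eq=q$ and $qe=e$.

\begin{lemma}\label{l:range}
Let $\sM$ be a nest in a simple unital \cstar algebra $\sB$, and put
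$\sT=\Alg\sM$. Let $e\in\sT$ be an idempotent with $(1-e)\sT e=0$, and
let $q$ be its range projection. Then $q$ is comparable with every
member of $\sM$. Moreover $q\in\sT$, $q^\perp\sT q=0$, and
$q\sB q^\perp\subseteq\sT$.
\end{lemma}

\begin{proof}
For $t\in\sT$ we have $tq=teq=eteq$, so $q^\perp tq=0$. If $p\in\sM$,
then $p\sB p^\perp\subseteq\sT$, and so $(q^\perp p)\sB(p^\perp q)=0$.
Since $\sB$ is prime, $p\le q$ or $q\le p$. In either case
$p^\perp qp=0$ and $p^\perp(q\sB q^\perp)p=0$.
\end{proof}

The next lemma is purely algebraic. Given idempotents $e_i\in\sA$ and
$f_i\in\sB$, we write $\sA_{ij}=e_i\sA e_j$ and $\sB_{ij}=f_i\sB f_j$.

\begin{lemma}\label{l:morita}
Let $\sA$ and $\sB$ be simple unital algebras, and let $1=e_1+e_2+e_3$
and $1=f_1+f_2+f_3$ be decompositions into non-zero orthogonal
idempotents. Let $\sT\subseteq\sA$ be a block upper triangular
subalgebra which contains each $e_i$ and each $\sA_{ij}$ with $i<j$. Let
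$\sT'\subseteq\sB$ have the same properties with respect to the $f_i$.
Then every isomorphism $\Theta\colon\sT\to\sT'$ with $\Theta(e_i)=f_i$
extends uniquely to an isomorphism $\sA\to\sB$.
\end{lemma}

\begin{proof}
Note that $\Theta(\sA_{ij})=\sB_{ij}$ for $i<j$. By simplicity, $e_i$
lies in the span of $\sA_{ij}\sA_{ji}$ for all $i,j$, and similarly for
$f_i$. Throughout, $x$ ranges over $\sA_{12}$ and $y$ over $\sA_{23}$.

Write $f_2=\sum u_j\Theta(x_j)$ with $u_j\in\sB_{21}$. For
$a\in\sA_{22}$ put $\phi(a)=\sum u_j\Theta(x_ja)\in\sB_{22}$. Then
\[
\phi(a)\Theta(y)=\sum u_j\Theta(x_jay)=\sum u_j\Theta(x_j)\Theta(ay)
=\Theta(ay).
\]
Hence $\Theta(x)\phi(a)\Theta(y)=\Theta(xa)\Theta(y)$ for all $y$. Since
$f_2$ is in the span of $\sB_{23}\sB_{32}$, we can cancel $\Theta(y)$.
Thus
\begin{equation}\label{e:phi}
\Theta(xa)=\Theta(x)\phi(a),\qquad \Theta(ay)=\phi(a)\Theta(y).
\end{equation}
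Either identity determines $\phi(a)$. It follows that $\phi$ is a
homomorphism which agrees with $\Theta$ on $e_2\sT e_2$. The same
construction for $\Theta^{-1}$ supplies its inverse.

Next write $f_3=\sum v_j\Theta(y_j)$ with $v_j\in\sB_{32}$. For
$z\in\sA_{32}$ put $z'=\sum v_j\phi(y_jz)\in\sB_{32}$. Given $y$, define
$a_j\in\sA_{22}$ by $\phi(a_j)=\Theta(y)v_j$. By~\eqref{e:phi},
$\Theta(\sum a_jy_j)=\Theta(y)$, so $\sum a_jy_j=y$. Therefore
\begin{equation}\label{e:prime}
\Theta(y)z'=\phi(yz).
\end{equation}
This identity determines $z'$. So $z\mapsto z'$ is a linear bijection,
and $(za)'=z'\phi(a)$.

Define a bijection $U$ from
$\sA e_2=\sA_{12}\oplus\sA_{22}\oplus\sA_{32}$ onto $\sB f_2$ by
\[
U(x+a+z)=\Theta(x)+\phi(a)+z'.
\]
Then $U(\xi a)=U(\xi)\phi(a)$ for $a\in\sA_{22}$. Left multiplication
identifies $\sA$ with the endomorphism algebra of the right
$\sA_{22}$-module $\sA e_2$. Indeed, if $1=\sum\xi_j\eta_j$ with
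$\xi_j\in\sA e_2$ and $\eta_j\in e_2\sA$, then an endomorphism $L$ is
multiplication by $\sum L(\xi_j)\eta_j$, and by no other element. The
same holds for $\sB$, so conjugation by $U$ is an isomorphism
$\sA\to\sB$.

It extends $\Theta$ provided that $U(t\xi)=\Theta(t)U(\xi)$ for
$t\in e_i\sT e_j$ and $\xi\in\sA_{j2}$. For $j=1$ this is
multiplicativity of $\Theta$, and for $j=2$ it follows
from~\eqref{e:phi}. For $(i,j)=(2,3)$ it is~\eqref{e:prime}. The case
$(1,3)$ follows from these, since $\sA_{13}$ is spanned by
$\sA_{12}\sA_{23}$. In the case $(3,3)$ we have
\[
\Theta(y)(t\xi)'=\phi(yt\xi)=\Theta(yt)\xi'=\Theta(y)\Theta(t)\xi'
\]
for all $y$, whence $(t\xi)'=\Theta(t)\xi'$.

Finally, \eqref{e:phi} and~\eqref{e:prime} force any extension to agree
with $U$ on $\sA e_2$, and this determines it.
\end{proof}

\begin{theorem}[Extension Theorem]\label{t:ext}
Let $\sN\subseteq\sA$ and $\sM\subseteq\sB$ be nests in simple unital
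\cstar algebras, and suppose that $\sN$ has at least two members other
than $0$ and $1$. Every algebraic isomorphism
$\Theta\colon\Alg\sN\to\Alg\sM$ extends uniquely to an algebra
isomorphism $\Theta\colon\sA\to\sB$. The extension is bounded, and $\sA$
and $\sB$ are $*$-isomorphic.

Moreover, if $\theta(p)$ denotes the range projection of $\Theta(p)$,
there is a constant $C$ such that
\begin{equation}\label{e:corner}
C^{-1}\|p^\perp ap'\|\le\|\theta(p)^\perp\Theta(a)\theta(p')\|
\le C\|p^\perp ap'\|
\end{equation}
for all $a\in\sA$ and $p,p'\in\sN$.
\end{theorem}

\begin{proof}
Choose $0<p_1<p_2<1$ in $\sN$. Lemma~\ref{l:range} applies to each
$\Theta(p_j)$, and the projections $q_j=\theta(p_j)$ satisfy
$q_1\le q_2$. Put
\[
(e_1,e_2,e_3)=(p_1,p_2-p_1,1-p_2),\qquad
(f_1,f_2,f_3)=(q_1,q_2-q_1,1-q_2).
\]
By that lemma, $\Alg\sM$ is block upper triangular with respect to the
$f_i$, and contains each $f_i$ and each $\sB_{ij}$ with $i<j$.

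The diagonal blocks of $\Theta(p_j)$ are those of $q_j$, so
$f_i\Theta(e_i)f_i=f_i$. Hence $t=\sum f_i\Theta(e_i)$ is unipotent, and
so invertible in $\Alg\sM$. Since $t\Theta(e_i)t^{-1}=f_i$,
Lemma~\ref{l:morita} applies to $t\Theta(\cdot)t^{-1}$. This gives the
extension and its uniqueness.

An isomorphism between semisimple Banach algebras is bounded~\cite{Joh},
and algebraically isomorphic \cstar algebras are
$*$-isomorphic~\cite{Gar}. The inequalities~\eqref{e:corner} follow from
the identities
\begin{align*}
\theta(p)^\perp\Theta(a)\theta(p')
 &=\theta(p)^\perp\,\Theta(p^\perp ap')\,\theta(p'),\\
\Theta(p^\perp ap')
 &=\Theta(p^\perp)\,\theta(p)^\perp\Theta(a)\theta(p')\,\Theta(p').
\qedhere
\end{align*}
\end{proof}

\section{The Isomorphism Theorem -- Part I}\label{s:iso1}

We return to ordered graphs. An algebraic isomorphism need not carry
diagonal to diagonal, so the normalizer argument
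of~\cite[Section~11]{HPP} is not available. We use the lower left
corners in~\eqref{e:corner} instead.

\begin{theorem}\label{t:spectrum}
If $\Alg\sN_G$ and $\Alg\sN_H$ are algebraically isomorphic, then there
is an ordered equivalence from $G$ to $H$.
\end{theorem}

\begin{proof}
Let $\Theta$ be an isomorphism, extended as in Theorem~\ref{t:ext}. For
$p\in\sN_G$, the projection $\theta(p)$ is comparable with every member
of $\sN_H$. It therefore commutes with the masa $\sD_H$, and so is the
characteristic function of a clopen set. A clopen set comparable with
every cut is a cut. Thus $\theta$ is an order preserving map
$\sN_G\to\sN_H$.

Since $\Theta(p\Alg\sN_G)=\theta(p)\Alg\sN_H$, the corresponding map for
$\Theta^{-1}$ is inverse to $\theta$. The cuts generate the Boolean
algebra of clopen sets and determine the order. Hence $\theta$ is
induced by an order preserving homeomorphism $h\colon P_G\to P_H$.

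Let $\phi$ be a basic map of $G$, with associated partial isometry
$u=S_\alpha^{\vphantom*}S_\beta^*$. Put $\psi=h\phi h^{-1}$ and
$b=\Theta(u)$. Then $\psi$ is an order isomorphism between two intervals
of $P_H$. By symmetry, it is enough to prove that $\psi\in\Gamma_H$.

Each $p^\perp up'$ is a partial isometry. So by~\eqref{e:corner} there
is $c>0$ such that, for all cuts $K,L$ of $P_H$,
\begin{equation}\label{e:dich}
\begin{aligned}
\chi_K^\perp b\chi_L&=0 &&\text{if }\psi(L\cap\dom\psi)\subseteq K,\\
\|\chi_K^\perp b\chi_L\|&\ge c &&\text{otherwise.}
\end{aligned}
\end{equation}
We draw two conclusions.

(a) \emph{If $y\in\dom\psi$ and $b(x,k,y)\ne0$, then
$x\preceq\psi(y)$.} Suppose instead that a cut $K$ contains $\psi(y)$
but not $x$. Let $L$ consist of $\psi^{-1}(K\cap\ran\psi)$ and the
points below $\dom\psi$. Then $L$ is a cut containing $y$, and
$\chi_K^\perp b\chi_L=0$. Hence $b(x,k,y)=0$.

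(b) \emph{If $y\in\dom\psi$ is aperiodic, then $|b(\psi(y),k,y)|\ge c$
for some element $(\psi(y),k,y)$ of $\sG_H$.} Let $J\subseteq\dom\psi$
be an interval and let $I=\psi(J)$. Let $K$ and $L$ be the sets of
points below $I$ and $J$, respectively. By~\eqref{e:dich},
$\chi_K^\perp b\chi_L=0$ and $\chi_{K\cup I}^\perp b\chi_{L\cup J}=0$.
So $\chi_Ib\chi_J=\chi_K^\perp b\chi_{L\cup J}$, which has norm at least
$c$. Now shrink $J$ to $y$ and apply Lemma~\ref{l:entry}.

Fix any $y\in\dom\psi$, and choose distinct aperiodic points $y_n\to y$
in $\dom\psi$. The set $\{|b|\ge c\}$ is compact. After passing to a
subsequence, the elements $(\psi(y_n),k_n,y_n)$ provided by (b) converge
to a point of this set. Take a small basic neighborhood of that point on
which $b$ does not vanish, and let $\rho$ be its basic map. Then
$\rho(y_n)=\psi(y_n)$ for large $n$, and (a) gives $\rho\preceq\psi$
near $y$.

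Apply the same argument to $u^*$, $\psi^{-1}$ and the aperiodic points
$\psi(y_n)$. We obtain a basic map $\rho'$ with $\rho'\preceq\psi^{-1}$
near $\psi(y)$, and with $\rho'(\psi(y_n))=y_n$ for infinitely many $n$.
Since all these maps preserve order,
\[
\rho\preceq\psi\preceq(\rho')^{-1}\quad\text{near }y.
\]
The two outer maps agree at infinitely many $y_n$, so they coincide near
$y$ by Lemma~\ref{l:germ}. Thus $\psi=\rho$ near $y$.
\end{proof}

\section{Moves on Ordered Graphs}\label{s:moves}

We write $V^+$ for the set of non-empty words over $V$. Maps on letters
are extended to words by concatenation.

\begin{definition}
A \emph{system} is a triple $(V,\sigma,w)$ consisting of a finite set
$V$, a map $\sigma\colon V\to V^+$ and a word $w\in V^+$. We call
$\sigma(v)$ the \emph{rule} for $v$, and we identify systems which
differ only in the names of their letters.

The system of an ordered graph $G$ is $(V,\sigma_G,w_G)$. Here $w_G$
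lists the vertices in order, and $\sigma_G(v)=s(e_1)\dots s(e_k)$, where
$e_1\prec\dots\prec e_k$ are the edges with range $v$.
\end{definition}

Conversely, a system has a graph, with one edge of range $v$ and source
$u$ for each occurrence of $u$ in $\sigma(v)$. No simplicity is required
of this graph. Let $X_v$ be the lexicographically ordered space of
infinite paths with range $v$. For $w=v_1\dots v_n$, let $X_w$ be the
ordered disjoint union of $X_{v_1},\dots,X_{v_n}$. A \emph{rooted path}
is a position $i$ together with a finite path with range $v_i$.
Cylinders, basic maps, the pseudogroup and ordered equivalences are
defined as before, using rooted paths. For the system of $G$ we recover
$P$ and $\Gamma$.

An \emph{expansion} of $w$ is a finite set of rooted paths whose
cylinders partition $X_w$. Their sources, taken in order, \emph{spell} a
word. If $\mu$ is a proper initial part of a member of an expansion,
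then each one-edge extension of $\mu$ is an initial part of a member.
Consequently, the words spelled by expansions are those obtained from
$w$ by repeatedly replacing a letter by its rule.

\begin{definition}\label{d:moves}
The \emph{moves} are the following operations and their inverses.
\begin{enumerate}
\item[(I)] Replace one letter $v$ of $w$ by $\sigma(v)$.
\item[(II)] For $u\ne v$, replace one occurrence of $u$ in $\sigma(v)$
by $\sigma(u)$.
\item[(III)] If $W\subseteq V$, $w\in W^+$ and
$\sigma(W)\subseteq W^+$, delete the letters outside $W$.
\end{enumerate}
We write $\sim$ for the equivalence relation they generate.
\end{definition}

\begin{lemma}\label{l:sound}
Each move induces an ordered equivalence.
\end{lemma}

\begin{proof}
This is clear for (I) and (III). In (II), let $e$ be the edge
corresponding to the chosen occurrence. The move replaces $e$ by the
paths $ef$ with $r(f)=u$. Since $u\ne v$, no such $f$ equals $e$. Hence
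every infinite path, and every finite path not ending in $e$, factors
uniquely into new edges. This identifies the ordered path spaces.

Every new basic map is an old one. Conversely, if an old basic map
involves a path ending in $e$, append an edge $f$ to both of its paths.
This splits it into new basic maps.
\end{proof}

We shall use two composite operations.

\emph{Elimination.} Suppose that $Y\subseteq V$ and that no loop has all
its vertices in $Y$. Using (I) and (II), replace the letters of $Y$ by
their rules in $w$ and in each $\sigma(v)$ with $v\notin Y$. Repeat
until none remain, and then delete $Y$ by (III).

\emph{Exchange.} For maps $\alpha\colon V\to W^+$ and
$\beta\colon W\to V^+$, and for $w\in V^+$, we have
\begin{equation}\label{e:exchange}
(V,\beta\circ\alpha,w)\sim(W,\alpha\circ\beta,\alpha(w)).
\end{equation}
Indeed, both sides arise by elimination from the system on $V\sqcup W$
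with rules $\alpha$ and $\beta$ and word $w$. Taking $\alpha$ to be a
quotient map, we see that letters with identical rules may be
identified.

\section{The Isomorphism Theorem -- Part II}\label{s:iso2}

\begin{theorem}[Isomorphism Theorem]\label{t:main}
Let $G$ and $H$ be finite ordered graphs with no sources and with simple
\cstar algebras. The following statements are equivalent\/{\rm :}
\begin{enumerate}
\item $\Alg\sN_G$ and $\Alg\sN_H$ are algebraically isomorphic.
\item Some $*$-isomorphism $C^*(G)\to C^*(H)$ carries $\sN_G$ onto
$\sN_H$, and so restricts to a completely isometric isomorphism of the
nest algebras.
\item There is an ordered equivalence from $G$ to $H$.
\item The systems of $G$ and $H$ are connected by finitely many moves.
\end{enumerate}
\end{theorem}

Only $(3)\Rightarrow(4)$ requires more work, and we begin with two
lemmas. Write $\sU$ for the shift of $H$. If $f$ is an edge of $H$ and
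$Q\subseteq Z_H(s(f))$, let $fQ$ be the set obtained by prefixing $f$ to
the paths in $Q$.

A \emph{Markov partition} for $H$ is a finite partition $\sQ$ of $P_H$
into intervals which refines $\{Z_H(v)\}$, and for which each set $fQ'$,
with $Q'\in\sQ$, lies in a single member of $\sQ$. Each $Q\in\sQ$ is
then a union of consecutive intervals $f_1Q_1,\dots,f_kQ_k$. Put
$\tau_\sQ(Q)=Q_1\dots Q_k$, and let $w_\sQ$ list the members of $\sQ$ in
order.

\begin{lemma}\label{l:markov}
If $\sQ$ is a Markov partition for $H$, then
$(\sQ,\tau_\sQ,w_\sQ)\sim(V_H,\sigma_H,w_H)$.
\end{lemma}

\begin{proof}
A partition into intervals is determined by the cuts between its
members. Let $\sQ_j$ be the partition determined by those cuts of $\sQ$
which are unions of cylinders of length $j$. Then $\sQ_0=\{Z_H(v)\}$,
each $\sQ_j$ refines $\sQ_{j-1}$, and $\sQ_j=\sQ$ for large $j$.

We claim that, for $Q'\in\sQ_{j-1}$, each $fQ'$ lies in a single member
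of $\sQ_j$. Suppose that a cut $K$ of $\sQ_j$ separates $fQ'$. Let $K'$
consist of the points $z\in Z_H(s(f))$ with $fz\in K$, together with the
points below $Z_H(s(f))$. Then $K'$ is a union of cylinders of length
$j-1$. It is also a cut of $\sQ$: if it separated some $Q''\in\sQ$, then
$K$ would separate $fQ''$, contrary to the Markov property. So $K'$ is a
cut of $\sQ_{j-1}$. But $K'$ separates $Q'$, a contradiction.

Thus each $\sQ_j$ is Markov. Decomposing members of $\sQ_{j-1}$ into
members of $\sQ_j$ gives a map $\alpha\colon\sQ_{j-1}\to\sQ_j^+$.
Decomposing members of $\sQ_j$ into sets $fQ'$ gives a map
$\beta\colon\sQ_j\to\sQ_{j-1}^+$. We have
\[
\tau_{\sQ_{j-1}}=\beta\circ\alpha,\qquad
\tau_{\sQ_j}=\alpha\circ\beta,\qquad
w_{\sQ_j}=\alpha(w_{\sQ_{j-1}}).
\]
Now apply~\eqref{e:exchange} for each $j$.
\end{proof}

Assume now that (3) holds. Use the ordered equivalence to identify $P_G$
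and $P_H$ with one ordered space $P$, so that $\Gamma_G=\Gamma_H$. The
shift of $G$ is still denoted by $\sS$.

\begin{lemma}\label{l:positive}
There are a Markov partition $\sQ$ for $H$ and paths $\mu_Q$ in $G$, for
$Q\in\sQ$, such that $Q=Z_G(\mu_Q)$ and the following holds. Whenever
$fQ'\subseteq Q$, there is a path $q$ in $G$, possibly of length $0$,
with
\[
f(\mu_{Q'}z)=\mu_Qqz\qquad\text{for all }z\in Z_G(s(\mu_{Q'})).
\]
\end{lemma}

\begin{proof}
Near each $x$, the map $\sU$ is a basic map $\mu z\mapsto\nu z$ of $G$.
Put $d(x)=|\mu|-|\nu|$. This is well defined by Lemma~\ref{l:germ}, and
it is locally constant. By compactness there is $m_0\ge1$ with
\begin{equation}\label{e:cocycle}
\sS^m\sU x=\sS^{m+d(x)}x\qquad(x\in P,\ m\ge m_0).
\end{equation}

We claim that $\sum_{j<p}d(\sU^jx)\ge0$ whenever $\sU^px=x$. If not,
then near $x$ the map $\sU^p$ has the form $\mu z\mapsto\nu z$ in $G$,
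where $|\nu|>|\mu|$ and both paths are initial parts of $x$. So $\sU^p$
maps arbitrarily small neighborhoods of $x$ into themselves. In $H$ we
have $x=\gamma\gamma\dots$ with $|\gamma|=p$, and $\sU^{pk}$ maps
$Z_H(\gamma^k)$ onto $Z_H(r(\gamma))$. Hence all these neighborhoods
contain $Z_H(r(\gamma))$. This makes $x$ isolated, which is impossible.

Choose $n\ge1$ so that $d$ is constant on the $H$-cylinders of length
$n$. Form a finite weighted graph on these cylinders, with an arrow
$C\to C'$ of weight $d|_C$ whenever $\sU(C)$ meets $C'$. Closed walks
come from periodic points, so they have non-negative weight. For
$x\in C$, let $\ell(x)$ be the least weight of a walk, possibly empty,
starting at $C$. After adding a constant to $\ell$, we have
\begin{equation}\label{e:ell}
m_0\le\ell(x)\le d(x)+\ell(\sU x)\qquad(x\in P).
\end{equation}

Let $M=\max\ell+\max|d|$. Choose $N\ge n$ so that the first $M$ edges of
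a point, read in $G$, are constant on each $H$-cylinder $C$ of length
$N$. Let $\kappa_C$ be the common initial $G$-path of length $\ell|_C$
of the points of $C$. Suppose that $C'$ is another such cylinder and
that $fC'\subseteq C$. By~\eqref{e:cocycle} and~\eqref{e:ell}, there is
a $G$-path $t$, of length $d|_C+\ell|_{C'}-\ell|_C$, such that
\begin{equation}\label{e:branch}
f(\kappa_{C'}y)=\kappa_Cty\qquad\text{whenever }\kappa_{C'}y\in C'.
\end{equation}

For each $C$, consider the $G$-paths which begin with $\kappa_C$ and
whose cylinders lie in $C$. Keep those having no proper initial part
with the same two properties. Their cylinders partition $C$. Let $\sQ$
consist of all these cylinders, and let the $\mu_Q$ be the chosen paths.

If $Q'\subseteq C'$ and $\mu_{Q'}=\kappa_{C'}p$, then~\eqref{e:branch}
gives $fQ'=Z_G(\kappa_Ctp)\subseteq C$. Hence $\kappa_Ctp=\mu_Qq$ for
some $Q$ and $q$. This proves both the Markov property and the stated
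formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
An ordered equivalence induces an isomorphism of groupoids which carries
cuts to cuts, so $(3)\Rightarrow(2)$. The implication
$(2)\Rightarrow(1)$ is trivial, $(1)\Rightarrow(3)$ is
Theorem~\ref{t:spectrum}, and $(4)\Rightarrow(3)$ is
Lemma~\ref{l:sound}.

Assume (3), and take $\sQ$ from Lemma~\ref{l:positive}. By
Lemma~\ref{l:markov}, it suffices to connect $(\sQ,\tau_\sQ,w_\sQ)$ to
the system of $G$. For each $Q$, the paths $q$ attached to the
inclusions $fQ'\subseteq Q$ form an expansion of the letter $s(\mu_Q)$
in $G$.

\emph{Step 1: passing to a cover of $G$.} Form a system whose letters
are the pairs $(Q,a)$, where $a$ is an initial part of one of the paths
$q$ attached to $Q$. We write $\emptyset$ for the initial part of length
$0$. Call $(Q,a)$ a \emph{leaf} if $a$ is one of the paths $q$, and
\emph{internal} otherwise. The rules are as follows.
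\begin{itemize}
\item The rule for an internal letter $(Q,a)$ lists, in order, the
letters $(Q,ae)$ for the edges $e$ of $G$ with range $s(\mu_Qa)$.
\item The rule for the leaf attached to $fQ'\subseteq Q$ is the single
letter $(Q',\emptyset)$.
\end{itemize}
The word of the system lists the letters $(Q,\emptyset)$ in order.
Eliminating all letters with $a\ne\emptyset$ gives
$(\sQ,\tau_\sQ,w_\sQ)$.

There is no loop consisting of leaves. Such a loop would give
$Q=\gamma Q$ for some $Q$ and some $H$-path $\gamma$ of positive length,
and then $Q$ would be a single point. So we may instead eliminate the
leaves. This gives a system $(W,\tau,w')$ on the internal letters. Write
$\overline Q\in W$ for the letter to which $(Q,\emptyset)$ reduces.

The labelling $\lambda(Q,a)=s(\mu_Qa)$ satisfies
$\lambda\circ\tau=\sigma_G\circ\lambda$. Also, $\lambda(w')$ is spelled
by the expansion $\{\mu_Q\}$ of $w_G$. For $z\in W$, each $G$-path $y$
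with range $\lambda(z)$ has a unique lift with range $z$. When $y$ is
finite, denote the source of this lift by $z\cdot y$.

\emph{Step 2: synchronization.} We claim that there is $n$ such that
$z\cdot y=z'\cdot y$ whenever $\lambda(z)=\lambda(z')$ and $|y|=n$.

Let $z=(Q,a)$, let $y$ be an infinite $G$-path with range $\lambda(z)$,
and put $x=\mu_Qay$. Let $Q_j$ be the member of $\sQ$ containing
$\sU^jx$. By Lemma~\ref{l:positive} and the definition of the rules, for
each $j\ge1$ there is an integer $n_j$ with
\[
\sU^jx=\mu_{Q_j}\sS^{n_j}y,\qquad
z\cdot y_1\dots y_{n_j}=\overline{Q_j}.
\]
Here $n_j+|a|$ is the total length of the first $j$ paths $q$ used by
$x$. Both $Q_j$ and $n_j$ are locally constant in $y$. Define $x'$,
$Q'_j$ and $n'_j$ in the same way from $z'$ and $y$.

The map $x\mapsto x'$ is basic for $G$, and so belongs to $\Gamma_H$.
Hence each infinite path with range $\lambda(z)$ has a neighborhood on
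which $\sU^kx=\sU^lx'$, for fixed $k,l\ge1$. Shrink the neighborhood so
that $Q_k$, $Q'_l$, $n_k$ and $n'_l$ are constant. Then $Q_k=Q'_l$, and
so $\sS^{n_k}y=\sS^{n'_l}y$ throughout the neighborhood. Taking $y$
aperiodic gives $n_k=n'_l$.

Thus the lifts of $y$ from $z$ and from $z'$ reach the same letter after
$n_k$ steps, and they agree from then on. Compactness now proves the
claim.

\emph{Step 3: folding.} Write $z\approx_jz'$ if $\lambda(z)=\lambda(z')$
and $z\cdot y=z'\cdot y$ for all $y$ of length $j$. These equivalence
relations increase with $j$, and the rules pass to each quotient
$W/{\approx_j}$. In that quotient, letters which are
$\approx_{j+1}$-equivalent have identical rules. So consecutive
quotients are connected by~\eqref{e:exchange}.

The relation $\approx_0$ is equality, and by Step 2 the relation
$\approx_n$ is equality of labels. Therefore
\[
(W,\tau,w')\sim(\lambda(W),\sigma_G,\lambda(w'))
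\sim(V_G,\sigma_G,\lambda(w'))\sim(V_G,\sigma_G,w_G),
\]
where the last two steps use (III) and (I).
\end{proof}

\section{The Semigroup of an Ordered Graph}\label{s:semigroup}

For a system $(V,\sigma,w)$, let $V_w$ be the set of letters which occur
in some $\sigma^n(w)$, $n\ge0$. Define a semigroup by the presentation
\[
\Sigma=\langle V_w\mid v=\sigma(v)\text{ for }v\in V_w\rangle,
\]
and distinguish the element $[w]$. For an ordered graph we write
$(\Sigma(G),[w_G])$. Making the generators commute and inverting them
gives the usual presentation of $K_0(C^*(G))$, with the class of the
unit. The semigroup also records the order of the edges.

\begin{proposition}\label{p:invariant}
The pointed semigroup is unchanged by moves. Hence it is an invariant of
the algebra $\Alg\sN_G$.
\end{proposition}

\begin{proof}
Move (III) does not affect $V_w$. Moves (I) and (II) rewrite $w$ or one
relation by means of the relation for a letter $u$, and that relation is
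retained. The only letter which can drop out of $V_w$ is $u$. If it does
drop out, then it occurs neither in the new word nor on the right side
of any relation, and its own relation merely defines it. The second
statement follows from Theorem~\ref{t:main}.
\end{proof}

\begin{lemma}\label{l:words}
Two words $u,u'$ are equal in $\Sigma(G)$ if, and only if, there is a
locally basic, order preserving homeomorphism $X_u\to X_{u'}$.
\end{lemma}

\begin{proof}
Each use of a relation gives such a homeomorphism. Conversely, by
compactness such a homeomorphism has the form $\mu_iz\mapsto\nu_iz$ for
expansions $\{\mu_i\}$ of $u$ and $\{\nu_i\}$ of $u'$. Since it
preserves order, the two expansions spell the same word.
\end{proof}

An interval $I\subseteq P$ is a union of consecutive cylinders, whose
sources spell a word. By the lemma, the class $[I]\in\Sigma(G)$ of this
word is well defined. Moreover $[I]=[J]$ exactly when some order
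isomorphism $J\to I$ belongs to $\Gamma$.

\begin{definition}
$G$ is \emph{rigid} if the identity is the only order preserving
homeomorphism of $P$ onto itself which belongs to $\Gamma$.
\end{definition}

\begin{example}
Suppose that every rule has length at least $2$, that no $\sigma(v)$ is
a subword of $\sigma(u)$ for $u\ne v$, and that no non-empty proper
suffix of a rule is a prefix of a rule. An instance is
$\sigma(a)=aabab$, $\sigma(b)=aabbb$. Then $G$ is rigid. The argument is
the usual one for rewriting systems without overlaps (compare~\cite{GS1}).

Distinct occurrences of rules in a word are disjoint, so their
contractions commute. By induction on length, every word is therefore
spelled by exactly one pair consisting of a word containing no rule and
an expansion of that word. Apply this after writing $w_G$ itself in this
form. It follows that two expansions of $w_G$ which spell the same word
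are equal. By the proof of Lemma~\ref{l:words}, this gives rigidity.
\end{example}

\begin{theorem}\label{t:rigid}
If $G$ and $H$ are rigid, then $\Alg\sN_G\cong\Alg\sN_H$ if, and only
if, $(\Sigma(G),[w_G])\cong(\Sigma(H),[w_H])$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{p:invariant}. For the other, note that
each factorization $[w_G]=s_1\dots s_n$ is realized by exactly one
partition of $P_G$ into consecutive intervals of classes
$s_1,\dots,s_n$. Existence follows from Lemma~\ref{l:words}. Two such
partitions differ by an order preserving homeomorphism in $\Gamma_G$, so
uniqueness follows from rigidity. The same holds for $H$.

Let $\omega$ be an isomorphism of the pointed semigroups. Taking $n=2$,
we get a bijection between the non-trivial cuts of $P_G$ and those of
$P_H$. Taking $n=3$, we see that it preserves inclusion. So it is
induced by an order preserving homeomorphism $h$, and $[h(I)]=\omega[I]$
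for every interval $I$.

Let $\phi\colon J\to I$ be a basic map of $G$. Since $[h(J)]=[h(I)]$,
there is an order isomorphism $\psi\colon h(J)\to h(I)$ in $\Gamma_H$.
Let $J_1$ be a proper initial subinterval of $J$. Each of the sets
$\psi(h(J_1))$ and $h(\phi(J_1))$ divides $h(I)$ into intervals of
classes $\omega[J_1]$ and $\omega[J\setminus J_1]$. By uniqueness, the
two sets are equal. Hence $h\phi h^{-1}=\psi\in\Gamma_H$. By symmetry
$h$ is an ordered equivalence, and Theorem~\ref{t:main} applies.
\end{proof}

Rigidity cannot be omitted, even if all the self-adjoint data are added
to the invariant. Let $G_0$ be the graph with the single rule
$\sigma(x)=xx$, so that $\Alg\sN_{G_0}$ is the Volterra subalgebra of
$O_2$. Let $G_1$ be given by
\[
\sigma(a)=aba,\qquad\sigma(b)=abba,\qquad w=ab.
\]

\begin{theorem}\label{t:exotic}
The semigroups $\Sigma(G_0)$ and $\Sigma(G_1)$ are both trivial, and the
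pairs $(C^*(G_i),\sD_{G_i})$ are isomorphic. However, $\Alg\sN_{G_1}$ is
not algebraically isomorphic to the Volterra subalgebra of $O_2$.
\end{theorem}

\begin{proof}
Clearly $\Sigma(G_0)$ is trivial. In $\Sigma(G_1)$, the elements $e=ab$
and $f=ba$ are idempotent, and $b=ef$. From $e=aef$ we get $ef=e$, and
from $f=efa$ we get $ef=f$. So $b=e=f$ and $a=af=ab=e$. Thus
$\Sigma(G_1)$ is trivial.

Both graphs are irreducible, with $K_0=0$ and $\det(I-A)=-1$, where $A$
is the adjacency matrix. For irreducible graphs other than cycles, the
pair $(C^*(G),\sD)$ is determined by $K_0$, the class of the unit and
this determinant~\cite[Theorem~3.6]{MM}.

We distinguish the nest algebras by means of ordered self-equivalences.
Such a self-equivalence of $G_0$ descends, via binary expansion, to an
orientation preserving homeomorphism of the circle. This homeomorphism
normalizes Thompson's group $T$, which consists of the cyclic order
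preserving homeomorphisms of $P$ in $\Gamma_{G_0}$. By Brin's
theorem~\cite[Theorem~1]{Bri}, the normalizer of $T$ among orientation
preserving homeomorphisms of the circle is $T$ itself. So every ordered
self-equivalence of $G_0$ preserves each shift equivalence class.

We show that $G_1$ does not have this property. Write $a_1,a_2,a_3$ and
$b_1,\dots,b_4$ for its edges, in order. Use (II) to replace the first
$a$ in $\sigma(b)$ by $aba$. Then use (II) again on either the first or
the second $a$ of this block. Both choices give the rule
$b\mapsto ababa\,bba$, and so the same system.

Lemma~\ref{l:sound} therefore gives two ordered equivalences from this
system to $G_1$. The second edge with range $b$ is a loop. It
corresponds to $b_1a_1a_2$ under the first equivalence, and to $b_1a_2$
under the second. So some ordered self-equivalence of $G_1$ sends
$(b_1a_1a_2)^\infty$ to $(b_1a_2)^\infty$, and these paths are not shift
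equivalent. Hence there is no ordered equivalence between $G_0$ and
$G_1$, and Theorem~\ref{t:main} completes the proof.
\end{proof}

\section{The Isomorphism Problem is Unsolvable}\label{s:unsolv}

For irreducible graphs, the invariants of~\cite{MM} decide isomorphism
of the pairs $(C^*(G),\sD)$. For nest algebras there can be no such
decision procedure, even when the pair is given and only the nest
varies.

\begin{theorem}\label{t:unsolv}
There is no algorithm which, given a finite directed graph with no
sources and simple \cstar algebra, together with two orders on it,
decides whether the two nest algebras are isomorphic.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem~\cite[Chapter~12]{Rot}, there is a
finitely presented group $\Lambda_0$ with unsolvable word problem. Let
$\Lambda=\Lambda_0*\langle g\rangle$, with $g$ of infinite order. Choose
a finite monoid presentation $\langle Y\mid r_1=\dots=r_m=1\rangle$ of
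$\Lambda$. We arrange that $Y$ consists of the generators of
$\Lambda_0$, the letter $g$, and their formal inverses, and that the
non-empty words $r_j$ include $yy^{-1}$ for every $y\in Y$.

Let $V=Y\sqcup\{t_1,\dots,t_m\}$ and $c=t_1\dots t_m$. For a word
$u=y_1\dots y_k$ over $Y$, put $\hat u=cy_1cy_2\dots cy_k$. The word
$\hat r_jc$ begins and ends with $c$, so we may define $\sigma$ by
\[
t_1\dots t_{j-1}\,\sigma(t_j)\,t_{j+1}\dots t_m=\hat r_jc,
\qquad \sigma(y)=y\hat r_1\quad(y\in Y).
\]
Every rule has length at least $2$ and contains all the $t_j$, and every
$y$ occurs in some $\sigma(t_j)$. So every letter occurs in
$\sigma^2(v)$, for every $v\in V$. In particular the semigroup $\Sigma$
does not depend on the word of the system.

In $\Sigma$ we have $\hat r_jc=c$. Hence the class of $\hat uc$ depends
only on the image of $u$ in $\Lambda$. In the universal group of
$\Sigma$, the relations say exactly that $\hat r_j=1$ for all $j$.
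Taking the $t_j$ and the elements $cy$ as generators identifies this
group with $\Lambda*F$, where $F$ is free on the $t_j$. Under this
identification, $\hat u$ is the image of $u$ in $\Lambda$.

Given a word $v$ in the generators of $\Lambda_0$ and their inverses,
put
\[
u=vgv^{-1}g^{-1},\quad u'=vv^{-1}gg^{-1},\qquad
w=\hat ucc,\quad w'=\widehat{u'}cc.
\]
If $v=1$ in $\Lambda_0$, then $w$ and $w'$ both equal $cc$ in $\Sigma$.
So $(V,\sigma,w)\sim(V,\sigma,w')$, by moves of type (I).

If $v\ne1$, then $u\ne1$ in $\Lambda$. The image $uc^2$ of $w$ is
cyclically reduced of length $2$ in the free product $\Lambda*F$, and so
is not a square. The image $c^2$ of $w'$ is a square. By
Proposition~\ref{p:invariant}, the two systems are not connected by
moves.

It remains to realize the two systems by two orders on one graph. Write
$w=t_1w_1$ and $w'=t_1w_1'$, and note that $w_1'$ is a rearrangement of
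$w_1$. The word $z=\sigma^3(t_1)$ contains every rule as a subword. Fix
one occurrence in $z$ of each rule.

Take as vertices the positions in $zw_1$, each labelled by its letter.
To a position labelled $x$, assign as its rule the sequence of positions
in the chosen occurrence of $\sigma(x)$. Order the vertices first as
they stand, and second by rearranging the positions of $w_1$ so that
they spell $w_1'$.

Every vertex receives at least two edges, so every loop has an entrance.
After its first edge, an infinite path visits only positions in the
chosen occurrences. Each such position is the source of a path with any
prescribed range. So the graph is cofinal, and its \cstar algebra is
simple.

Vertices with the same label have identical rules. By~\eqref{e:exchange}
and (I), the two ordered graphs are connected by moves to $(V,\sigma,w)$
and $(V,\sigma,w')$, respectively. By Theorem~\ref{t:main}, their nest
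algebras are isomorphic if, and only if, $v=1$ in $\Lambda_0$. Since the
construction is effective, the theorem follows.
\end{proof}

\begin{corollary}
The set of pairs of ordered graphs with isomorphic nest algebras is
recursively enumerable but not recursive. There is no computable bound,
in terms of $G$ and $H$, on the size of the intermediate systems needed
in Theorem~\ref{t:main}.
\end{corollary}

\begin{proof}
Finite sequences of moves can be enumerated. There are only finitely
many systems of each size, so a computable bound would contradict
Theorem~\ref{t:unsolv}.
\end{proof}

\end{document}
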